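\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\agree}{\mathsf{agree}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\eps}{\epsilon}

\title{The DEEP Theorem by Rewinding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The DEEP theorem of [Ben-Sasson, Goldberg, Kopparty, Saraf, ITCS 2020] says
that, after one out-of-domain sample, a random linear combination nearly
preserves distance from a Reed--Solomon code at every radius where lists are
small. Its proof searches the decoding lists for many codewords on a common
line.

We give a proof in which no such line has to be found. First, a prover who
answers according to fixed polynomials is caught, because distinct
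polynomials rarely agree. Second, two successful challenges bind an arbitrary
prover to one of a few such strategies. Each step takes one paragraph, and the
resulting threshold is lower than the original one. The same two steps give
the weighted version and the version for general linear codes. Finally, we
derive the soundness of the DEEP-FRI protocol without using weights.
\end{abstract}

\section{Introduction}

Many succinct proof systems reduce the correctness of a computation to the
claim that a few functions are close to Reed--Solomon (RS) codewords.
Protocols such as FRI~\cite{FRI} check this claim by repeatedly replacing two
functions with a random linear combination of them. Their soundness depends on
how rarely this operation brings distant functions close to the code.

\subsection{Distance to a code along a line}

Let $V\subseteq\F_q^D$ be a linear code, let $u^*,u\in\F_q^D$, and put
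$u_x=u^*+xu$. If $u_x$ is $\delta$-close to $V$ for many $x$, one would like
to conclude that $u^*$ and $u$ agree with codewords on a common set of density
about $1-\delta$. The study of this question began in~\cite{RVW}. For codes of
relative distance $1-\rho$, the conclusion was obtained for
$\delta<1-\rho^{1/4}$ in~\cite{BKS}. Ben-Sasson, Goldberg, Kopparty and
Saraf~\cite{BGKS} extended it to $\delta<1-\rho^{1/3}$.

To go further, they introduced Domain Extending for Eliminating Pretenders
(DEEP). Let $V$ be the RS code of polynomials of degree less than $d$. Before
$x$ is chosen, the verifier sends a random $z\in\F_q$, and the prover answers
with a polynomial $B_z(X)$ of degree at most one. A codeword $P$ near $u_x$
now counts only if $P(z)=B_z(x)$. Their main result, the DEEP theorem, obtains
a common agreement set of density $1-\delta-\eps$ whenever such a $P$ exists
with probability at least
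\begin{equation}\label{eq:eta}
\eta=\max\left(2L\left(\frac dq+\eps\right)^{1/3},\ \frac{4}{\eps^2q}\right),
\end{equation}
where $L$ bounds the list size of $V$ at radius $\delta$. We prove it with the
smaller threshold
\begin{equation}\label{eq:nu}
\nu=\left(\frac{L^3d+L^2/\eps+1}{q}\right)^{1/3}.
\end{equation}

Later work dispenses with the sample $z$ in important ranges: for RS codes up
to the Johnson radius~\cite{BCIKS}, for RS codes of large characteristic up to
capacity~\cite{Jer,HKS}, and for general list-decodable codes at a radius
smaller than the list-decoding radius~\cite{GCXK}. These results do not cover
all the fields and radii of the DEEP theorem, and we use none of them.

\subsection{Eliminating pretenders by rewinding}

The proof in~\cite{BGKS} is a sequence of extractions. It passes to the
challenges $x$ that succeed for many $z$, and selects a popular codeword for
each. A third moment shows that three of the associated sets of samples have a
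large intersection on average. A further averaging gives many triples with a
large intersection, degenerate triples are discarded, and two challenges are
fixed. This yields a line through many of the selected codewords, and a last
average over that line gives the agreement set.

The closest later argument we know is in the ListFold paper of Cascudo, Cozzo,
Fiore, Guimar\~aes and Li~\cite{ListFold}, who treat a variant with three
out-of-domain samples. They count triples of decoded codewords, using the fact
that a non-collinear triple rarely matches the prover's answers. This shows
that any large selection of successful codewords has many members on one line,
a property called constrained line-decodability. They then pass from that
property to agreement by a reduction of Goyal and Guruswami~\cite{GG}. Their
count should adapt to one sample, so we compare with it as well.

Our proof bounds the prover's success probability directly. If the answers
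have the form $B_z(X)=v^*(z)+Xv(z)$ for fixed codewords $v^*,v$, a root count
suffices. An arbitrary prover is run on three challenges with the same $z$. If
the first two succeed, its answer has this form for one of $L^2$ pairs that do
not depend on $z$, and so the third is unlikely to succeed. We never select
codewords from the lists, count collinear or non-collinear triples, or produce
a line through many codewords.

The ingredients themselves are not new. The third moment, the root count and
the observation about single coordinates in Step~1 below all occur
in~\cite{BGKS}. Counting over entire lists, fixed before the sample is drawn,
occurs in~\cite{ListFold}. Rewinding analysed by Jensen's inequality is the
method of the forking lemma~\cite{PS,BN}. Our contribution is an arrangement
of these ingredients that makes the intermediate statements unnecessary. The
saving is large compared with~\cite{BGKS} and more modest compared
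with~\cite{ListFold}, whose three samples also give an error without a cube
root.

\subsection{DEEP-FRI}

The same proof shows that, with high probability, \emph{every} surviving
codeword comes from a common agreement set. This is a form of mutual
correlated agreement~\cite{WHIR,Khatam}, obtained with three samples
in~\cite{ListFold}. Garreta, Mohnblatt and Wagner~\cite{GMW} used mutual
correlated agreement to simplify the analysis of FRI. Following that idea, we
recover the soundness bound of DEEP-FRI by a short backward induction.

\paragraph{Organization of the rest of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rs} contains the
whole proof of the DEEP theorem. Its variants follow in
Sections~\ref{sec:mutual} and~\ref{sec:general}, and Section~\ref{sec:fri}
treats the protocol. Results of~\cite{BGKS} are numbered as in the arXiv
version.

\section{Preliminaries}\label{sec:prelim}

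\paragraph{Distance}
For $f,g\in\F_q^D$, let $\Delta(f,g)$ be the fraction of points of $D$ where
they differ. The distance from $f$ to a set is the least distance to one of
its members. All random choices are uniform and independent.

\paragraph{Polynomials and RS codes}
For $D\subseteq\F_q$ and $0<d\le|D|$, the code $\RS[\F_q,D,d]$ consists of the
evaluations on $D$ of polynomials of degree less than $d$. We identify a
codeword with its polynomial, so it can be evaluated anywhere in $\F_q$.

\paragraph{List decoding}
For $\delta>0$, a code $V$ is \emph{$(\delta,L)$-list-decodable} if for every
word $f$ at most $L$ codewords $P$ satisfy $\Delta(f,P)<\delta$. Note that
$L\ge1$.

\paragraph{Lines}
Given words $u^*,u$ and codewords $v^*,v\in V$, write $u_x=u^*+xu$ and
$v_x=v^*+xv$, and set
\[
\Lambda_x=\{P\in V\mid \Delta(u_x,P)<\delta\},\qquad
C(v^*,v)=\{y\in D\mid u^*(y)=v^*(y)\text{ and }u(y)=v(y)\}.
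\]

\section{The DEEP Theorem --- Two Challenges Bind the Prover and a Third
Catches It}

\subsection{DEEP theorem for RS codes}\label{sec:rs}

The following is \cite[Theorem~4.1]{BGKS}, with $\nu$ in place of $\eta$.

\begin{theorem}[DEEP theorem]\label{thm:main}
Let $V=\RS[\F_q,D,d]$ be $(\delta,L)$-list-decodable, let $0<\eps\le1$, and
let $u^*,u\in\F_q^D$. For each $z\in\F_q$ let $B_z(X)\in\F_q[X]$ have degree
at most one, and put
\[
p=\Pr_{x,z\in\F_q}\bigl[\text{some $P\in V$ has $\Delta(u_x,P)<\delta$ and
$P(z)=B_z(x)$}\bigr].
\]
If $p>\nu$, and in particular if $p\ge\eta$, then there are $v^*,v\in V$ with
$|C(v^*,v)|\ge(1-\delta-\eps)|D|$. Hence $u^*$ and $u$ are both within
distance $\delta+\eps$ of $V$.
\end{theorem}

\begin{proof}
Assume that $|C(v^*,v)|<(1-\delta-\eps)|D|$ for all $v^*,v\in V$. We show that
$p\le\nu$.

\medskip\noindent\emph{Step 1: fixed polynomials are caught.}
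For every fixed pair $v^*,v\in V$, we claim that
\begin{equation}\label{eq:fixed}
\Pr_{x,z}\bigl[\text{some $P\in\Lambda_x$ has $P(z)=v_x(z)$}\bigr]
\le\frac1{\eps q}+\frac{Ld}{q}.
\end{equation}
If $v_x\in\Lambda_x$, then by our assumption $u_x$ and $v_x$ agree at more
than $\eps|D|$ points outside $C(v^*,v)$. A point $y$ outside $C(v^*,v)$ can
serve at most one $x$, since $(u^*-v^*)(y)+X\,(u-v)(y)$ is a nonzero
polynomial of degree at most one. So $v_x\in\Lambda_x$ for at most $1/\eps$
values of $x$. For any other $x$, each of the at most $L$ polynomials
$P\in\Lambda_x$ differs from $v_x$, and so agrees with it at fewer than $d$
points $z$. This proves~\eqref{eq:fixed}.

\medskip\noindent\emph{Step 2: rewinding.}
Say that $x$ \emph{passes} at $z$ if some $P\in\Lambda_x$ has $P(z)=B_z(x)$.
Draw $z,x_1,x_2,x_3\in\F_q$. By Jensen's inequality,
\[
\Pr[x_1,x_2,x_3\text{ all pass at }z]
=\E_z\Bigl[\Pr_x[x\text{ passes at }z]^3\Bigr]\ge p^3 .
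\]
We have $x_1=x_2$ with probability $1/q$. Otherwise, fix $x_1\ne x_2$. By
interpolation, at most $L^2$ pairs $v^*,v\in V$ satisfy
$v_{x_1}\in\Lambda_{x_1}$ and $v_{x_2}\in\Lambda_{x_2}$, and these pairs do
not depend on $(x_3,z)$. If $x_1$ and $x_2$ pass at $z$, then for one of these
pairs $B_z(X)$ and $v^*(z)+Xv(z)$ agree at $x_1$ and $x_2$, and are therefore
equal. If $x_3$ passes too, then $(x_3,z)$ lies in the event
of~\eqref{eq:fixed} for that pair. The union bound gives
\[
p^3\le\frac1q+L^2\left(\frac1{\eps q}+\frac{Ld}q\right)=\nu^3 .
\]

It remains to check that $\nu<\eta$. By~\eqref{eq:eta}, we have
$\eta^3\ge8L^3d/q$ and
$\eta^3\ge(2L\eps^{1/3})^2\cdot4/(\eps^2q)\ge16L^2/(\eps q)\ge16/q$. Thus
$\nu^3\le(\frac18+\frac1{16}+\frac1{16})\eta^3<\eta^3$.
\end{proof}

\subsection{Mutual and weighted versions}\label{sec:mutual}

Call $P\in\Lambda_x$ \emph{explained} at $x$ if there are $v^*,v\in V$ such
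that $P=v_x$ and at most $\eps|D|$ of the points where $u_x$ and $P$ agree lie
outside $C(v^*,v)$.

\begin{theorem}[Mutual version]\label{thm:mutual}
Let $V,\delta,L,\eps,u^*,u$ and $B_z$ be as in Theorem~\ref{thm:main}. With
probability at least $1-\nu$ over $x$ and $z$, every $P\in\Lambda_x$ with
$P(z)=B_z(x)$ is explained at $x$.
\end{theorem}

\begin{proof}
Run Steps 1 and 2 with $\Lambda_x$ replaced by its set $\Lambda'_x$ of
unexplained members. The opening assumption was used only in the first
sentence after~\eqref{eq:fixed}. That sentence now holds by definition: if
$v_x\in\Lambda'_x$, then $u_x$ and $v_x$ agree at more than $\eps|D|$ points
outside $C(v^*,v)$.
\end{proof}

For weights $w:D\to[0,1]$, let
$\agree_w(f,g)=\frac1{|D|}\sum_{y:\,f(y)=g(y)}w(y)$. Since $\nu<\eta$, the
next statement contains \cite[Theorem~4.3]{BGKS}. (For $\eps>1$ we have
$\eta>1$, and there is nothing to prove.)

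\begin{corollary}[Weighted version]
In the same setting, let $\alpha=1-\delta$. Suppose that, with probability
greater than $\nu$, some $P\in V$ has $\agree_w(u_x,P)>\alpha$ and
$P(z)=B_z(x)$. Then there are $v^*,v\in V$ with
$\sum_{y\in C(v^*,v)}w(y)>(\alpha-\eps)|D|$.
\end{corollary}

\begin{proof}
Since $w\le1$, every such $P$ lies in $\Lambda_x$. By
Theorem~\ref{thm:mutual}, one of them is explained, say by $v^*,v$. Its
agreement set with $u_x$ has weight more than $\alpha|D|$, and at most
$\eps|D|$ of this weight lies outside $C(v^*,v)$.
\end{proof}

\subsection{General linear codes}\label{sec:general}

Let $V\subseteq\F_q^D$ be any $(\delta,L)$-list-decodable linear code of
dimension $k$, with a fixed generating matrix. Let $S\subseteq\F_q^k$ be a set
of $N$ vectors, any $\sigma$ of which span $\F_q^k$. For $P\in V$ and
$z\in S$, let $P(z)$ denote the inner product of $z$ with the message encoded
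by $P$. The following gives \cite[Lemma~4.6]{BGKS}.

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:mutual} hold for $V$, with $z$ drawn from
$S$ and with $d/q$ replaced by $\sigma/N$ in~\eqref{eq:eta} and~\eqref{eq:nu}.
\end{theorem}

\begin{proof}
The map $P\mapsto P(z)$ is linear, and distinct codewords agree at fewer than
$\sigma$ points of $S$. So~\eqref{eq:fixed} holds with $L\sigma/N$ as its last
term. The rest is unchanged.
\end{proof}

\paragraph{Discussion}
The proof uses only two facts about the lists: each has at most $L$ members,
and each pair $v^*,v$ has $v_x\in\Lambda_x$ for at most $K=1/\eps$ values of
$x$. For such lists, the bound $p^3\le(L^3d+L^2K+1)/q$ can be asymptotically
attained, as a variant of the trace example in \cite[Section~3.1]{BGKS} shows.
Let $q=2^m\ge16$ and $\Tr(Z)=\sum_{i<m}Z^{2^i}$. For $x\neq0$ write
\[
x^{2q}\,\Tr(x^{-4}Z)=Z^{q/2}+xZ^{q/4}+P_x(Z).
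\]
Then $P_x$ has degree $q/8$, and the square of its leading coefficient is
$x^3$. Take $\Lambda_x=\{P_x\}$, $\Lambda_0=\emptyset$, $L=1$ and $d=q/8+1$.
We may take $K=3$, since $(a+bx)^2=x^3$ has at most three solutions. For
$B_z(X)=z^{q/2}+Xz^{q/4}$, a nonzero $x$ passes exactly when
$\Tr(x^{-4}z)=0$. Hence $p=\frac12(1-1/q)$, while the bound reads
$p^3\le\frac18+\frac5q$.

\section{DEEP-FRI}\label{sec:fri}

\subsection{The protocol}

We recall \cite[Protocol~5.4]{BGKS}. There are domains
$D_0,\dots,D_r\subseteq\F_q$ and quadratic polynomials $\phi_i$ that map $D_i$
two-to-one onto $D_{i+1}$. The degree bounds are $d_i=3\cdot2^{r-i}-2$, with
$d_0\le|D_0|$. Thus $d_{i+1}=d_i/2-1$ and $d_r=1$. Every $f:D_i\to\F_q$ can be
written uniquely as
\begin{equation}\label{eq:split}
f(s)=u^*(\phi_i(s))+s\cdot u(\phi_i(s)),\qquad u^*,u:D_{i+1}\to\F_q,
\end{equation}
and its fold is $H_x[f]=u^*+xu$. The input is a function $f_0:D_0\to\F_q$.

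\paragraph{COMMIT phase}
In round $i=0,\dots,r-1$, the verifier sends $z_i\in\F_q$ and receives a
polynomial $B_i$ of degree at most one. It then sends $x_i\in\F_q$ and
receives an oracle $f_{i+1}:D_{i+1}\to\F_q$. At the end it receives a constant
$c$.

\paragraph{QUERY phase}
The verifier draws $s_0\in D_0$, sets $s_{i+1}=\phi_i(s_i)$, and checks that
$f_r(s_r)=c$ and
\begin{equation}\label{eq:check}
H_{x_i}[f_i](s_{i+1})=f_{i+1}(s_{i+1})\,(s_{i+1}-z_i)+B_i(x_i)
\qquad(0\le i<r).
\end{equation}
It accepts if $\ell$ independent repetitions all succeed.

\subsection{Analysis}

\begin{theorem}[DEEP-FRI soundness]\label{thm:fri}
Let $V=\RS[\F_q,D_0,d_0]$ be $(\delta,L)$-list-decodable, let $0<\eps\le1$,
and define $\nu$ by~\eqref{eq:nu} with $d=d_0$. Suppose that
$\Delta(f_0,V)\ge\delta$. Then for every prover, except with probability
$r\nu$ over the COMMIT phase, the QUERY phase accepts with probability at most
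$(1-\delta+r\eps)^\ell$.
\end{theorem}

Since $\nu<\eta$ and $r\le\log_2|D_0|$, taking $\delta$ to be the radius
called $\delta^*$ in \cite[Theorem~5.5]{BGKS} gives the soundness assertion of
that theorem. (That assertion is trivial if $\delta^*\le0$.)

\begin{proof}
We may assume that the prover is deterministic. Let
$V_i=\RS[\F_q,D_{i+1},d_i/2]$. Composition with
$\phi_i\circ\dots\circ\phi_0$ preserves relative distances, and it maps $V_i$
into $V$ because $2^id_i\le d_0$. So $V_i$ is $(\delta,L)$-list-decodable.
Apply Theorem~\ref{thm:mutual} in each round, conditioned on the earlier
rounds, to $V_i$ and the pair $u^*,u$ that~\eqref{eq:split} associates with
$f_i$. Except with probability $r\nu$, its conclusion holds in all rounds. Fix
a transcript for which it does.

Let $T_r\subseteq D_0$ be the set of starting points $s_0$ that satisfy all
checks, and suppose that its density exceeds $1-\delta+r\eps$. For
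$i=r,\dots,0$ we find a set $T_i\subseteq T_r$ of density greater than
$1-\delta+i\eps$ and a polynomial $Q_i$ of degree less than $d_i$ such that
$f_i(s_i)=Q_i(s_i)$ for all $s_0\in T_i$. The case $i=0$ contradicts
$\Delta(f_0,V)\ge\delta$, which will finish the proof.

Take $Q_r=c$. Given $T_{i+1}$ and $Q_{i+1}$, put
$P(Y)=Q_{i+1}(Y)(Y-z_i)+B_i(x_i)$. Then $P\in V_i$ and $P(z_i)=B_i(x_i)$.
By~\eqref{eq:check}, $P$ agrees with $H_{x_i}[f_i]$ at $s_{i+1}$ for every
$s_0\in T_{i+1}$. All fibres of $s_0\mapsto s_{i+1}$ have the same size, so
$\Delta(H_{x_i}[f_i],P)<\delta$. Hence $P$ is explained, say by
$v^*,v\in V_i$. Let
\[
T_i=\{s_0\in T_{i+1}\mid s_{i+1}\in C(v^*,v)\},\qquad
Q_i(Y)=v^*(\phi_i(Y))+Y\,v(\phi_i(Y)).
\]
Passing to $T_i$ removes at most an $\eps$ fraction of $D_0$. The degree of
$Q_i$ is at most $2(d_i/2-1)+1<d_i$. Finally, \eqref{eq:split} gives
$f_i(s_i)=Q_i(s_i)$ for all $s_0\in T_i$.
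\end{proof}

\end{document}
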